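\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CM}{\mathsf{M}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Branched cyclic covers and graph Y-links]
{Branched cyclic covers and graph Y-links:\\ a short proof of Kricker's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kricker showed that surgery on a complete graph Y-link of surplus $s$ changes
each branched cyclic cover of a knot by an element of the $s$-th term of the
Goussarov--Habiro filtration, and he identified the leading term. We give a
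simpler proof of both statements, over the integers and for every covering
degree.

The idea is to do the surgery on the components with legs before passing to the
cover. This does not change the knot, and the remaining $s$ components then lift
as they stand. No Seifert surfaces or auxiliary claspers are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $\CM$ for the free abelian group on closed connected oriented
three-manifolds, taken up to orientation-preserving homeomorphism. By a
\emph{knot} we mean an oriented knot $K$ together with an integral homology
sphere $M$ containing it. Fix $p\geq 1$, and let
\[
\Sigma^p(K)\in\CM
\]
be the $p$-fold cyclic cover of $M$ branched along $K$.

Kricker \cite{K2} determined how $\Sigma^p(K)$ changes, in the Goussarov--Habiro
filtration of $\CM$, under surgery on a \emph{complete graph Y-link}. Our purpose
is to give a simpler proof of his main theorem. It has two parts.
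Theorem~\ref{mainA} locates the change in the filtration, and Theorem~\ref{mainB}
gives its class in the graded quotient. The coefficient of that class is computed
by Lemmas~\ref{leg} and~\ref{legless}.

The obstacle is that a Y-component with a leg, that is, with a leaf encircling
$K$, does not lift to the cover. Kricker overcomes it by moving the Y-link off a
Seifert surface. He rewrites each leg using additional claspers, breaks every band
that crosses the surface, and tubes the surface. To find the leading term he then
follows the resulting chains of claspers, and their signs, through the sheets of
the cover.

We never lift the components with legs. We do the surgery on them first,
downstairs. They form a proper sublink, so the knot is unchanged, and the leaves
of the other components still have linking number zero with it. These other
components therefore lift, and Theorem~\ref{mainA} follows by inclusion--exclusion.
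Completeness turns out to be unnecessary here. For Theorem~\ref{mainB} we note
that each of the preliminary surgeries turns a neighbouring leaf into the boundary
of a punctured torus. One cut across this torus removes the leg.

The ingredients are known, and our contribution is the order in which they are
used. From \cite{K2} we keep the grouping of the $p$ lifts of a component, the
splitting of a leg into two terms by cutting a leaf, and the form of the two
calculation lemmas. The closest later work is that of Garoufalidis and Rozansky
\cite{GR}, who introduced null claspers, observed that they lift to the infinite
cyclic cover, and studied them by cutting leaves and sliding edges; Moussard
\cite{Mou} extended their theory. A component with a leg is not null, so their
observation does not apply to it directly. Kricker \cite{K1} and Garoufalidis and
Levine \cite{GL} simplify the surgery link at each leg before lifting it, in order
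to compute Alexander polynomials. The punctured torus comes from Habiro's calculus
\cite{Hab}; see also Conant and Teichner \cite{CT}. Garoufalidis and Kricker
\cite{GK} computed the LMO invariant of $\Sigma^p(K)$ when this is a rational
homology sphere. That result concerns one rational invariant, whereas the theorem
below is an integral statement in $\CM$, with no condition on the homology of the
cover.

Appendix~\ref{app} states the standard facts about Y-links that we use. None of
them involves a covering space.

\section{Complete graph Y-links and branched cyclic covers}

The bracket $[N,G]$, the filtration $\CM\supset\F_1\supset\F_2\supset\cdots$ and
its quotients $\G_n=\F_n/\F_{n+1}$ are defined in Appendix~\ref{app}. A
superscript denotes surgery. Thus, for a Y-link $L$ in $M-K$, the knot $K^L$ is
$K$ regarded as a knot in $M^L$. We put
\[
\delta(L)=\Sigma^p(K^L)-\Sigma^p(K)\in\CM .
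\]

Two leaves of $L$ form a \emph{clasp} if they are a standard $0$-framed Hopf link
in a ball that meets $K\cup L$ only in these leaves and the ends of their two
edges. A \emph{leg} is a leaf that is a small $0$-framed meridian of $K$.

\begin{definition}
$L$ is a \emph{graph Y-link} if each of its leaves is a leg or belongs to a clasp.
Its \emph{diagram} has a trivalent vertex for each component, an edge for each
clasp, and an edge ending in a univalent vertex for each leg. We call $L$
\emph{connected} if its diagram is connected, and \emph{complete} if, in addition,
no component has more than one leg. The \emph{surplus} of $L$ is the number of
components minus the number of legs.
\end{definition}

Graph Y-links without legs make sense in any three-manifold. In general we write
$L=C\cup H$, where the \emph{core} $C$ consists of the components without legs and
the \emph{hair} $H$ consists of the others. The number of core components is at
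least the surplus, and equals it when $L$ is complete.

\begin{theorem}[Main theorem]\label{mainA}
If $L$ is a connected graph Y-link with $n\geq1$ core components, then
$\delta(L)\in\F_n$. In particular, if $L$ is complete of surplus $s\geq2$, then
\[
\Sigma^p(K^L)-\Sigma^p(K)\in\F_s .
\]
\end{theorem}

To describe the leading term, let $L$ be complete of surplus $s\geq 2$. Erasing
the legs from its diagram, and smoothing the vertices that carried them, leaves a
connected trivalent graph $\Gamma$. Its $s$ vertices are the core components, and
each hair component lies on one of its edges. Let $\lambda$ be any graph Y-link
without legs in $\Sigma^p(K)$ whose diagram is $\Gamma$. The link $\lambda'_L$ of
\cite{K2}, made by removing the legs of $L$ and placing the result in a ball, is
one example.

A cycle of $\Gamma$ gives a loop in $M-K$ that runs along $L$ and through the
balls containing the clasps. Its linking number with $K$ defines a class
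$\omega_L\in\mathrm{H}^1(\Gamma;\Z)$. For $h\in H$, let
$\eta_h\in\mathrm{H}^1(\Gamma;\Z)$ count, with signs, the passages of a cycle
along the edge that carries $h$. The direction counted as positive depends on $h$
and is specified in Section~\ref{legproof}. Finally, let $\chi_p(\omega)$ be $1$
if $\omega$ vanishes modulo $p$, and $0$ otherwise.

\begin{theorem}[Main theorem, part 2]\label{mainB}
If $L$ is complete of surplus $s\geq2$, then
\[
\Sigma^p(K^L)-\Sigma^p(K)=c\,\bigl(\Sigma^p(K)^{\lambda}-\Sigma^p(K)\bigr)
\quad\text{in }\G_s ,
\]
where $c$ is the integer
\[
c=\pm\, p\sum_{E\subset H}(-1)^{|E|}\,
\chi_p\Bigl(\omega_L+\sum_{h\in E}\eta_h\Bigr).
\]
The sign is given in Section~\ref{final}.
\end{theorem}

Two lemmas carry out the calculation. To record signs, orient each component of
$L$ as a surface. This orients the leaves and cyclically orders the edges at each
vertex of $\Gamma$. Orient the components of $\lambda$ so that they give the same
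cyclic orders. Let $\sigma_L=\pm1$ be the product of the linking numbers of all
the clasps of $L$, and define $\sigma_\lambda$ in the same way.

\begin{lemma}\label{leg}
Let $L$ be complete of surplus $s\geq2$, and let a leaf $a$ of a hair component
$h$ be clasped with a leaf of the core. Then there are complete graph Y-links
$L_0$ and $L_1$, with hair $H-h$ and with the diagram of $L$ less the leg of $h$,
such that
\[
\delta(L)=\delta(L_0)+\delta(L_1)\quad\text{in }\G_s .
\]
They induce the same cyclic orders on $\Gamma$ as $L$, and for $j=0,1$,
\[
\omega_{L_j}=\omega_L+j\eta_h,\qquad \sigma_{L_j}=(-1)^j\kappa_h\sigma_L .
\]
The sign $\kappa_h=\pm1$ and the direction of $\eta_h$ depend only on $h$ and $a$.
\end{lemma}

\begin{lemma}\label{legless}
If $L$ is connected, has $s$ components and has no legs, then
\[
\delta(L)=p\,\chi_p(\omega_L)\,\sigma_L\sigma_\lambda\,
\bigl(\Sigma^p(K)^{\lambda}-\Sigma^p(K)\bigr)\quad\text{in }\G_s .
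\]
\end{lemma}

\begin{example}
Suppose that $\omega_L=0$ and that the hair consists of $l$ components on one
non-separating edge, all with the same class $\eta_h$. Then
\[
c=\pm\, p\sum_{p\mid k}(-1)^k\binom{l}{k}
=\pm\sum_{q=0}^{p-1}\bigl(1-e^{2\pi iq/p}\bigr)^l ,
\]
which is the coefficient used in the second part of \cite{K2}.
\end{example}

The rest of this section proves Theorem~\ref{mainA}. The two lemmas and
Theorem~\ref{mainB} are proved in Section~\ref{proofs}.

\subsection{Branched cyclic covers}

Call a Y-link in $M-K$ \emph{null} if all its leaves have linking number zero with
$K$. The following observation is in \cite{GR} for the infinite cyclic cover.

\begin{lemma}\label{lift}
If $S$ is null, then its preimage $\widetilde S$ in $\Sigma^p(K)$ is a Y-link with
$p$ components over each component of $S$, and
$\Sigma^p(K^S)=\Sigma^p(K)^{\widetilde S}$.
\end{lemma}

\begin{proof}
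The cover of $M-K$ is defined by the linking number with $K$ modulo $p$. So it is
trivial over the handlebody neighbourhood $V$ of each component of $S$. By
Theorem~\ref{matveev}, the surgery does not change this cover outside the
handlebodies. The new cover is trivial over $\partial V$, hence also over the
reglued handlebody, whose fundamental group is carried by its boundary. It is
therefore obtained by performing the surgery in each of the $p$ lifts of each $V$.
\end{proof}

\subsection{Proper sublinks}

The next fact is well known.

\begin{lemma}\label{proper}
If $L'$ is a proper sublink of a connected graph Y-link $L$, then $K^{L'}\cong K$.
Likewise, if $\lambda$ is a connected graph Y-link without legs in a manifold $N$,
then surgery on a proper sublink gives $N$, so $[N,\lambda]=N^\lambda-N$.
\end{lemma}

\begin{proof}
If $L'$ is not empty, then by connectedness some component $Y$ of $L'$ is clasped
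with a component outside $L'$. The leaf of $Y$ in this clasp bounds a disc whose
interior misses $K\cup L'$. By Lemma~\ref{torus}(i), $K^{L'}\cong K^{L'-Y}$. Now
use induction. The same argument applies to $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{mainA}}

Do the surgery on the hair, and put $N=\Sigma^p(K^H)$. The leaves of the core $C$
bound discs in $M-K$, and surgery on $H$ preserves linking numbers
(Theorem~\ref{matveev}). So $C$ is null with respect to $K^H$. By
Lemma~\ref{lift}, for every sublink $S\subset C$,
\[
N^{\widetilde S}=\Sigma^p(K^{H\cup S}).
\]
This manifold is $\Sigma^p(K^L)$ if $S=C$. By Lemma~\ref{proper} it is
$\Sigma^p(K)$ for every other $S$. Hence
\[
\delta(L)=\sum_{S\subset C}(-1)^{n-|S|}N^{\widetilde S}.
\]
Substitute $N^{\widetilde S}=\sum_{G\subset\widetilde S}[N,G]$, from
\eqref{moebius}. The coefficient of $[N,G]$ is the sum of $(-1)^{n-|S|}$ over all
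$S$ that contain the projection of $G$. It is $1$ if $G$ projects onto $C$, and
$0$ otherwise. Thus
\begin{equation}\label{exact}
\delta(L)=\sum_{G\subset\widetilde C,\ G\text{ projects onto }C}[N,G].
\end{equation}
Each $G$ in this sum has at least $n$ components, so $\delta(L)\in\F_n$. \qed

\begin{remark}
The first display also shows that the two covers are $(n-1)$-equivalent in the
sense of \cite{K2}. If $L$ is connected of surplus $s\geq 0$ but not complete,
then $n>s$, so $\delta(L)$ already lies in $\F_{s+1}$.
\end{remark}

\subsection{An expression for the leading term}

A \emph{section} of $\widetilde C$ is a sublink containing exactly one lift of
each component of $C$. The other terms of \eqref{exact} have more than $n$
components. So, for $L$ complete of surplus $s$,
\begin{equation}\label{sections}
\delta(L)=\sum_{G\text{ a section of }\widetilde C}[\Sigma^p(K^H),G]
\quad\text{in }\G_s .
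\end{equation}

\section{Proofs of the lemmas}\label{proofs}

\subsection{Comparing graph Y-links}

We first recall why the bracket of a graph Y-link without legs depends, up to
sign, only on its diagram.

\begin{lemma}\label{compare}
Let $G$ and $G'$ be oriented graph Y-links without legs in $N$, with $s$
components each. If their diagrams are isomorphic, preserving cyclic orders, then
$\sigma_G[N,G]=\sigma_{G'}[N,G']$ in $\G_s$.
\end{lemma}

\begin{proof}
Since $N$ is connected, an isotopy makes corresponding oriented nodes and
corresponding clasps coincide. The two links then differ only in their edges. An
edge can be changed into any other band with the same ends by slides along knots,
which include crossing changes, and by half twists. By Theorem~\ref{ggp}, a slide
changes neither $[N,G]$ nor $\sigma_G$. A half twist negates $[N,G]$. It also
reverses the orientation of one leaf, and so negates $\sigma_G$.
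\end{proof}

\subsection{Proof of Lemma \ref{leg}}\label{legproof}

Let $a$ be clasped with the leaf $a'$ of the core component $Y$. Let $m$ be the
leg of $h$, and let its third leaf $b$ be clasped with $b'$. By
Lemma~\ref{torus}(ii), surgery on $h$ changes nothing except the leaf $a'$. That
leaf becomes the boundary of a punctured torus $T$, made of a central disc, a band
following $b$ and a band following $m$. Write $Y_*$ for the component so obtained
from $Y$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\fill[gray!15] (-1,-3) rectangle (1,3);
\fill[gray!15] (-4.5,-1) rectangle (4.5,1);
\draw[thick] (-1,-3)--(-1,-1)--(-4.5,-1);
\draw[thick] (-4.5,1)--(-1,1)--(-1,3);
\draw[thick] (1,3)--(1,1)--(4.5,1);
\draw[thick] (4.5,-1)--(1,-1)--(1,-3);
\draw[->] (-1,3)--(1,3);
\draw[->] (-1,-3)--(1,-3);
\draw[->>] (-4.5,-1)--(-4.5,1);
\draw[->>] (4.5,-1)--(4.5,1);
\draw[thick,dashed] (-1,-1)--(-1,1);
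\node at (-1.5,0) {$\alpha$};
\draw[thick] (-1,-1)--(-2.8,-2.6) node[left] {edge of $Y_*$};
\fill (-1,-1) circle (0.13);
\node at (-0.5,-1) {$x$};
\node at (0,2) {$b$};
\node at (0,-2.1) {$b$};
\node at (3,0) {$m$};
\node at (-3.3,0) {$m$};
\end{tikzpicture}
\caption{The punctured torus $T$. Opposite ends of the cross are identified, and
the thick outline is $\partial T$.}\label{fig}
\end{figure}

The edge of $Y_*$ meets $\partial T$ at a point $x$ of the central disc. Let
$\alpha$ be an arc in this disc that starts at $x$ and cuts off the adjacent foot
of the $m$-band (Figure~\ref{fig}). Cutting the leaf $\partial T$ along $\alpha$,
as in Theorem~\ref{ggp}(c), gives two components $Y_0$ and $Y_1$. Their new leaves
are the boundary curves of the annulus obtained by cutting $T$ along $\alpha$.

This annulus consists of the central disc and the $b$-band, with the $m$-band
hanging from it as a tongue. The edge of one component, which we call $Y_0$, is
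attached to the central disc. The edge of $Y_1$ is attached to the tip of the
tongue. Retract the tongue, and push either boundary curve to the middle of the
annulus. After this isotopy:
\begin{itemize}
\item the new leaf of each $Y_j$ is the framed curve $b$, and $Y_0$ and $Y_1$
give it opposite orientations;
\item the edge of $Y_0$ reaches $b$ by running along $h$, and the edge of $Y_1$
takes the same route with one extra turn around $m$.
\end{itemize}

Let $L_j$ be obtained from $L$ by erasing $h$ and replacing $Y$ by $Y_j$. The new
leaf is clasped with $b'$, so $L_j$ is a complete graph Y-link with the required
diagram. Direct the edge of $\Gamma$ carrying $h$ so that the extra turn links $K$
positively. This specifies $\eta_h$, and gives $\omega_{L_j}=\omega_L+j\eta_h$.

The surface $T$ and the arc $\alpha$ are built from $h$ and $a$ alone, while
$\partial T$ takes its orientation from $a'$. So the new leaf of $Y_0$ is $b$ with
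its orientation multiplied by $\kappa_h\lk(a',a)$, for a sign $\kappa_h$ depending
only on $h$ and $a$. The two clasps of $h$ are thus replaced in $L_j$ by one clasp
of linking number $(-1)^j\kappa_h\lk(a',a)\lk(b,b')$. Hence
$\sigma_{L_j}=(-1)^j\kappa_h\sigma_L$.

It remains to compare the covers. Let $C_*$, $C_0$ and $C_1$ be the core with $Y$
replaced by $Y_*$, $Y_0$ and $Y_1$. The homeomorphism of Lemma~\ref{torus} carries
$K^H$ to $K^{H-h}$ and $C$ to $C_*$. So \eqref{sections} expresses $\delta(L)$,
$\delta(L_0)$ and $\delta(L_1)$ as sums over the sections of $\widetilde C_*$,
$\widetilde C_0$ and $\widetilde C_1$, all in the same manifold
$\Sigma^p(K^{H-h})$. The first homology of $Y_*\cup\alpha$ is generated by leaves
of $Y_0$ and $Y_1$, which are null. Hence $Y_*\cup\alpha$ has $p$ disjoint lifts,
each containing one lift of $Y_*$, one of $Y_0$ and one of $Y_1$. In each section
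of $\widetilde C_*$, cut the leaf along the lift of $\alpha$. By
Theorem~\ref{ggp}(c), its bracket is the sum of the brackets of the corresponding
sections of $\widetilde C_0$ and $\widetilde C_1$. Summing gives
$\delta(L)=\delta(L_0)+\delta(L_1)$. \qed

\begin{remark}
Up to twisting an edge, $L_0$ and $L_1$ are $L$ with the leg removed, without and
with a turn around $K$. Their opposite clasps account for the minus sign in the
corresponding rule of \cite{K2}. The sign $\kappa_h$ and the direction of $\eta_h$
reflect the handedness chosen for the rings and clasps in the definition of
surgery. The proof works for any such choice, and reads them off from $T$.
\end{remark}

\subsection{Proof of Lemma \ref{legless}}

Here $H$ is empty, and $N=\Sigma^p(K)$. The balls containing the clasps lift to
$N$. So $\widetilde L$ is a graph Y-link, and its diagram is the $p$-fold cyclic
cover $\widetilde\Gamma\to\Gamma$ defined by $\omega_L$ modulo $p$.

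Consider a section $G$ in \eqref{sections}. Suppose that a component $Y$ of $G$ is
clasped with a component outside $G$. By Lemma~\ref{torus}(i), including or
omitting $Y$ makes no difference to surgery on any sublink of $G$. The terms of
$[N,G]$ then cancel in pairs.

The remaining sections are the connected components of $\widetilde\Gamma$ that map
isomorphically to $\Gamma$. As the cover is regular, there are $p$ of these if
$\omega_L$ vanishes modulo $p$, and none otherwise. Each has the same cyclic
orders and the same clasp signs as $L$. By Lemmas~\ref{compare} and~\ref{proper},
each contributes
$\sigma_L\sigma_\lambda[N,\lambda]=\sigma_L\sigma_\lambda(N^\lambda-N)$. \qed

\subsection{Proof of Theorem \ref{mainB}}\label{final}

On each edge of $\Gamma$, remove the hair components one after another by
Lemma~\ref{leg}, starting from one end. Use the same order and the same leaves in
all the links that arise. This writes $\delta(L)$, in $\G_s$, as
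$\sum_{E\subset H}\delta(L_E)$, where $E$ is the set of hair components at which
$j=1$ was chosen. Each $L_E$ has no legs, has diagram $\Gamma$, and satisfies
\[
\omega_{L_E}=\omega_L+\sum_{h\in E}\eta_h,\qquad
\sigma_{L_E}=(-1)^{|E|}\sigma_L\prod_{h\in H}\kappa_h .
\]
Lemma~\ref{legless} now gives the theorem, with the sign
$\sigma_\lambda\sigma_L\prod_{h\in H}\kappa_h$. \qed

\appendix

\section{The Goussarov--Habiro calculus}\label{app}

The theory is due to Goussarov \cite{Gou} and Habiro \cite{Hab}. Our reference is
\cite{GGP}.

A \emph{Y-component} in a manifold $N$ is an embedded surface made of a disc, the
\emph{node}, joined by three bands, the \emph{edges}, to three annuli, the
\emph{leaves}. We regard the leaves as framed knots. Surgery on the component
means surgery on a link of six components: the three leaves, and $0$-framed
Borromean rings placed at the node, each ring being drawn out along an edge to
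clasp the leaf at its end. A \emph{Y-link} $G$ is a disjoint union of
Y-components, and $|G|$ is their number. The first formula below defines the
bracket, and the second follows from it by inclusion--exclusion:
\begin{equation}\label{moebius}
[N,G]=\sum_{G'\subset G}(-1)^{|G|-|G'|}N^{G'},\qquad
N^G=\sum_{G'\subset G}[N,G'].
\end{equation}
The subgroup $\F_n\subset\CM$ is generated by the brackets with $|G|=n$. It
contains those with $|G|>n$, because $[N,G\cup Y]=[N^Y,G]-[N,G]$.

We quote two results. Theorem~\ref{ggp} is needed only for the leading term.

\begin{theorem}[\cite{Mat}]\label{matveev}
Surgery on a Y-component amounts to removing its handlebody neighbourhood and
regluing it by a homeomorphism of the boundary that acts trivially on homology. In
particular, it takes integral homology spheres to integral homology spheres, and
preserves the linking numbers of curves outside the handlebody.
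\end{theorem}

\begin{theorem}[{\cite[Corollary 4.2, Lemma 4.4, Corollary 4.3]{GGP}}]\label{ggp}
Let $G$ be a Y-link with $n$ components in any manifold $N$. The following hold in
$\G_n$.
\begin{enumerate}
\item[(a)] Sliding an edge along a knot in $N-G$, that is, band-summing it with
that knot, does not change $[N,G]$.
\item[(b)] Inserting a half twist in an edge negates $[N,G]$.
\item[(c)] Let $\alpha$ be an arc, with interior disjoint from $G$, from the point
where a leaf meets its edge to another point of that leaf. Frame it so that the
leaf and $\alpha$ thicken to a disc with two holes. Let $G_0$ and $G_1$ be
obtained by replacing the leaf with each of the two loops into which $\alpha$ cuts
it. Then $[N,G]=[N,G_0]+[N,G_1]$.
\end{enumerate}
\end{theorem}

The last fact is also standard; compare \cite[Proposition 2.7]{Hab} and \cite{CT}.
We include a proof, since we use the explicit form of the surface.

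\begin{lemma}\label{torus}
Let $h$ be a Y-component in $N$ with leaves $a$, $b$ and $m$. Suppose that $a$
bounds a disc $D$ which induces its framing and whose interior misses $h$.
\begin{enumerate}
\item[(i)] There is a homeomorphism $N^h\to N$ that is the identity outside a
small neighbourhood of $h\cup D$.
\item[(ii)] Suppose that $a$ forms a clasp with a leaf $a'$ of another component,
and that $D$ is its disc in the ball containing the clasp. Then the homeomorphism
carries $a'$ to the boundary of a once-punctured torus $T$, framed by $T$. This
surface consists of a central disc and two bands with alternating feet. The
central disc is the spanning disc of $a'$, prolonged along the edge of $a$ to the
node. The bands follow the other two edges and run once around $b$ and $m$, with
the framings of these leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall the cancellation move of Kirby calculus. Let a component $u$ of a surgery
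link bound a disc that induces its framing and meets the rest of the surgery link
in one point, on a component $v$. Then $u$ and $v$ may be erased, after all other
strands crossing the disc have been slid over $v$. The move takes place in a
neighbourhood of the disc and $v$.

Let $r_a$, $r_b$ and $r_m$ be the Borromean rings of $h$, in their usual
commutator position. Thus $r_b$ and $r_m$ bound disjoint discs $\Delta_b$ and
$\Delta_m$, and $r_a$ bounds a punctured torus $T'$ in the complement of
$r_b\cup r_m$. The two bands of $T'$ are untwisted meridians of $r_b$ and $r_m$,
passing once through $\Delta_b$ and $\Delta_m$ respectively. (In the three-circle
diagram, span $r_a$ by a disc pierced twice by one of the other rings, and add a
tube along the inner arc between the two piercings.)

Cancel $a$ against $r_a$, using $D$. Then cancel $r_b$ against $b$ and $r_m$
against $m$, using $\Delta_b$ and $\Delta_m$. No surgery component is left, which
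proves (i). In case (ii), the first cancellation slides $a'$ over $r_a$. This
joins the spanning disc of $a'$ to $T'$ by a strip along the edge of $a$. The
other two cancellations slide one band of $T'$ over $b$ and the other over $m$.
The result is $T$.
\end{proof}

\end{document}
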